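# Canonical lifts of CM abelian schemes to the big Witt vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurney proved that elliptic curves with complex multiplication by the maximal order of an imaginary quadratic field lift canonically to the big Witt vectors of their base. We prove this in every dimension, for every CM type, and over the full ring of integers of every number field containing the reflex field. The lifts define a coherent Λ-structure on the moduli stack and its universal family, and they are unique. Polarized lifts algebraize over the full Witt ring. Conversely, over a flat integral base of finite type, every abelian scheme with a Λ-lift has complex multiplication with reflex field in the ground field.

## 1. Introduction

### 1.1. Previous results

Let $K$ be imaginary quadratic. The main theorem of Gurney's thesis [G1, §4.1] says that an elliptic curve with complex multiplication by $O_K$, over an ind-affine $O_K$-scheme $S$, has a canonical lift with Λ-structure to the big Witt vectors of $S$. He interprets this as a Λ-structure on the moduli stack, without defining that notion for stacks. The later work [G2] and [BdS, §11] also treats only elliptic curves.

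In higher dimension, Borger and Gurney [BG] construct canonical lifts of ordinary abelian schemes over $p$-adic bases, and algebraize them in the polarized case. Madapusi and Youcis [MY, §3.6] construct canonical lifts and Frobenius lifts in the $\mu$-ordinary setting. These results concern one prime at a time. For all primes at once, Gurney's theorem is the strongest result I know.

### 1.2. Notation

Fix a number field $K\subset\mathbb C$ and an integer $c\ge1$, and put $O=O_K[1/c]$. Ideals and primes of $O$ are nonzero, and $N\mathfrak a=\#(O/\mathfrak a)$. A *sheaf* is an étale sheaf on affine $O$-schemes. An *ind-scheme* is a filtered colimit of $O$-schemes.

Borger's big Witt functor $W=\operatorname{colim}_{\mathfrak a}W_{\mathfrak a}$, relative to all primes of $O$, is a monad on sheaves. Write $u_S:S\to WS$ for its unit and $\mu_S:WWS\to WS$ for its multiplication. A *Λ-structure* on a sheaf is an action of this monad. It provides endomorphisms $\psi_{\mathfrak a}$, multiplicative in $\mathfrak a$, such that $\psi_{\mathfrak p}$ lifts the $N\mathfrak p$-power Frobenius.

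Let $E=\prod E_i$ be a finite product of CM fields, and let $\Phi$ be a CM type of $E$. Let $\epsilon_\Phi\in E\otimes\mathbb C=\mathbb C^{\operatorname{Hom}(E,\mathbb C)}$ be the characteristic function of $\Phi$. We assume that $K$ contains the reflex field, which means that $\epsilon_\Phi\in E\otimes K$. Let $R\subset E$ be a conjugation-stable order with $R[1/c]=O_E[1/c]$. **The main case is $c=1$ and $R=O_E$.** Put
$$J=\{x\in R\otimes O:\epsilon_\Phi x=0\},\qquad L=(R\otimes O)/J,\qquad I_{\mathfrak a}=\operatorname{Fitt}_R(L/\mathfrak aL).$$
The ideal $I_{\mathfrak a}$ is the reflex norm of $\mathfrak a$.

For a sheaf $T$, let $\mathcal M(T)$ be the category of abelian schemes $A/T$ with $R$-action such that $J\cdot\operatorname{Lie}A=0$. Morphisms are all $R$-linear homomorphisms. Here an abelian scheme over a sheaf is a group object whose pullback to every affine scheme is an abelian scheme. We fix no dimension and assume no polarization. Let $\mathcal A\to\mathcal M$ be the universal family, classifying pairs $(A,x)$ with $x\in A(T)$.

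Let $T$ be a Λ-sheaf. A *Λ-object* over $T$ is an $X\in\mathcal M(T)$ with a Λ-structure for which the projection, the zero section, the addition and the elements of $R$ are Λ-morphisms. Then $\psi_{\mathfrak a}$ induces a homomorphism
$$\varphi_{\mathfrak a}:X\to\psi_{\mathfrak a}^*X.$$
Call $X$ *normalized* if every $\varphi_{\mathfrak p}$ is an isogeny with kernel $X[I_{\mathfrak p}]$. Let $\mathcal N(T)$ be the category of normalized Λ-objects and $R$-linear Λ-homomorphisms.

Finally, a *Λ-structure on a stack* $\mathcal X$ consists of functors $\mathcal X(S)\to\mathcal X(WS)$, $x\mapsto\tilde x$, for ind-schemes $S$, and natural isomorphisms
$$\alpha_x:u_S^*\tilde x\to x,\qquad \beta_x:\mu_S^*\tilde x\to\tilde{\tilde x}.$$
These data must be compatible with base change and satisfy the coaction identities
$$\begin{gathered}\alpha_{\tilde x}\circ u_{WS}^*\beta_x=\mathrm{id},\qquad \widetilde{\alpha_x}\circ(Wu_S)^*\beta_x=\mathrm{id},\\ \beta_{\tilde x}\circ\mu_{WS}^*\beta_x=\widetilde{\beta_x}\circ(W\mu_S)^*\beta_x .\end{gathered}\tag{1}$$
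For a sheaf this is the usual notion.

### 1.3. Results

**Theorem A.**

1. *For every ind-scheme $S$, the functor $u_S^*:\mathcal N(WS)\to\mathcal M(S)$ is an equivalence of categories.*
2. *Its quasi-inverse $A\mapsto\tilde A$ defines Λ-structures on the stacks $\mathcal M$ and $\mathcal A$, compatible with $\mathcal A\to\mathcal M$.*
3. *If $S$ is a connected scheme with a point over every prime of $O$, then every Λ-object over $WS$ is normalized.*
4. *Consider any rule, compatible with isomorphisms and base change, which lifts each $A\in\mathcal M(S)$, for all affine $S$, to a Λ-object over $WS$. This rule is uniquely isomorphic to $A\mapsto\tilde A$.*

Gurney's equivalence is the part of (1) concerning elliptic curves and their isomorphisms, with $E=K$ imaginary quadratic and $c=1$. In Theorem A with $c=1$, no prime is excluded, however it ramifies in $E$ or $K$.

The lift $\tilde A$ lives over an ind-scheme. The next theorem, which goes beyond [G1] even for elliptic curves, produces an abelian scheme over the ring $W(C)=\varprojlim W_{\mathfrak a}(C)$. A polarization $\lambda$ of an object of $\mathcal M$ is *compatible* if $\lambda x=\bar x^\vee\lambda$ for all $x\in R$.

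**Theorem B.** *Let $C$ be any $O$-algebra and let $A\in\mathcal M(\operatorname{Spec}C)$ be projective. Then $A$ has a compatible polarization, and each such $\lambda$ lifts canonically to a polarization $\tilde\lambda$ of $\tilde A$. The pair $(\tilde A,\tilde\lambda)$ is induced by a compatibly polarized object of $\mathcal M(\operatorname{Spec}W(C))$, unique up to unique isomorphism.*

The last theorem shows that, generically, Theorem A accounts for every abelian scheme that has a Λ-lift. Only $K$ is fixed in its statement.

**Theorem C.** *Let $S$ be an integral scheme, flat and of finite type over $O_K$, with function field $F$. Let $A/S$ be an abelian scheme of dimension $g>0$. The following are equivalent.*

1. *For some $c$ and some dense open $S'\subset S[1/c]$, the scheme $A_{S'}$ lifts to an abelian scheme $X/WS'$ having a Λ-structure for which $X\to WS'$ is a Λ-morphism.*
2. *There is a dense open $S'\subset S$ such that, for infinitely many primes $\mathfrak p$ of degree one, $A_{S'}$ has a finite locally free subgroup scheme reducing modulo $\mathfrak p$ to the kernel of Frobenius.*
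3. *There are a CM type $(E,\Phi)$ with reflex field in $K$ and a unital homomorphism $E\to\operatorname{End}(A_F)\otimes\mathbb Q$ such that $\epsilon_\Phi$ acts as the identity on $\operatorname{Lie}A_F$.*

Reflex fields are CM fields. So if $K$ contains no CM field, no such $A$ has a Λ-lift.

The plan for Theorem A(1), which is to construct lifts using level structures and glue them by uniqueness, is Gurney's. His proof uses the finiteness of the unit group and the theory of Lubin–Tate modules. Both are unavailable in general, and we use polarizations and Dieudonné modules instead.

## 2. Witt vectors

We use the following facts from [B1, B2]; see also [G1, Chapter 3].

**(W1)** One has $W_{\mathfrak a}\operatorname{Spec}C=\operatorname{Spec}W_{\mathfrak a}(C)$. The ghost map $W_{\mathfrak a}(C)\to\prod_{\mathfrak b\mid\mathfrak a}C$ is integral, surjective on spectra, and an isomorphism after tensoring with $K$. It is injective if $C$ is $O$-flat. The transition maps between the rings $W_{\mathfrak a}(C)$ are surjective. If $C$ is finitely generated over $O$, so is $W_{\mathfrak a}(C)$, and the two rings have the same dimension.

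**(W2)** Write $\mathfrak a=\mathfrak p^n\mathfrak a'$ with $\mathfrak p\nmid\mathfrak a'$. Let $q=N\mathfrak p$, and let $\pi$ be a uniformizer at $\mathfrak p$. After localizing $O$ at $\mathfrak p$, one has $W_{\mathfrak a}(C)=\prod_{\mathfrak b\mid\mathfrak a'}W_{\mathfrak p^n}(C)$. The factor indexed by $\mathfrak b$ is functorially the set of tuples $(x_0,\dots,x_n)\in C^{n+1}$, and its ghost component at $\mathfrak b\mathfrak p^i$ is
$$\sum_{j\le i}\pi^jx_j^{q^{i-j}}.$$
If $C$ is flat and $\psi$ is a Frobenius lift at $\mathfrak p$, then $(y,\psi y,\dots,\psi^ny)$ is the ghost vector of an element of $W_{\mathfrak p^n}(C)$.

**(W3)** The functor $W_{\mathfrak a}$ has a right adjoint, which preserves affine schemes. The functor $W_{\mathfrak a}$ preserves schemes, open covers, étale covers, and fibre products of étale morphisms of schemes. Limits and colimits of Λ-sheaves are computed on underlying sheaves, and $WS$ is the free Λ-sheaf on $S$.

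Write $w_{\mathfrak b}:S\to WS$ for the ghost components, so that $u=w_{(1)}$. If $\nu:WX\to X$ is a Λ-structure, then $\psi_{\mathfrak a}=\nu w_{\mathfrak a}$. On $WS$ one has $\psi_{\mathfrak a}w_{\mathfrak b}=w_{\mathfrak{ab}}$.

For a point $s$ with values in an $O/\mathfrak p$-algebra, let $s^{(q)}$ be its composite with the $q$-power Frobenius. By (W2), $w_{\mathfrak{bp}}(s)=w_{\mathfrak b}(s^{(q)})$. Hence $\psi_{\mathfrak p}(s)=s^{(q)}$ on any Λ-sheaf.

The first lemma is the known extension of Wilkerson's criterion to schemes (compare [G1, §3.3]). We include a proof.

**Lemma 2.1.** *Let $X$ be a flat separated $O$-scheme in which every finite set lies in an affine open. Any commuting family of Frobenius lifts $(\psi_{\mathfrak p})$ on $X$ comes from a unique Λ-structure. A morphism from a flat Λ-scheme to a separated Λ-scheme which commutes with all $\psi_{\mathfrak p}$ is a Λ-morphism.*

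*Proof.* Let $V$ be a flat scheme. By (W1), a map from $W_{\mathfrak a}V$ or $W_{\mathfrak a}W_{\mathfrak b}V$ to a separated scheme is determined by its ghost components. This gives uniqueness and the last assertion. It also reduces existence, including the monad axioms, to constructing locally on $X$ a map $\nu:W_{\mathfrak a}X\to X$ with $\nu w_{\mathfrak b}=\psi_{\mathfrak b}$.

Given $x\in X$, choose an affine open $\operatorname{Spec}C$ containing $\psi_{\mathfrak b}(x)$ for all $\mathfrak b\mid\mathfrak a$. Choose a neighbourhood $\operatorname{Spec}C'$ of $x$ which all these $\psi_{\mathfrak b}$ map into $\operatorname{Spec}C$. We must show that $(\psi_{\mathfrak b}^*y)_{\mathfrak b}\in W_{\mathfrak a}(C')$ for $y\in C$.

We may localize $O$ at a prime $\mathfrak p$. By (W2), we must then show that each $v=(\psi_{\mathfrak b\mathfrak p^i}^*y)_{0\le i\le n}$ is a ghost vector. The map $\psi_{\mathfrak p}$ fixes the points of the fibre over $\mathfrak p$, so it acts on the $\mathfrak p$-adic completion of $C'$. Thus $v$ is a ghost vector over that completion. Approximating its coordinates, we find that $v$ is congruent modulo $\pi^n$ to a ghost vector over $C'$. Finally, every vector divisible by $\pi^n$ is a ghost vector, since one can solve successively for $x_j\in\pi^{n-j}C'$. ∎

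**Lemma 2.2.** *Let $S$ be affine, let $H\to W_{\mathfrak a}S$ be an étale morphism of schemes, and let $h_{\mathfrak b}:S\to H$ lift $w_{\mathfrak b}$ for each $\mathfrak b\mid\mathfrak a$. Suppose that*
$$h_{\mathfrak{bp}}(s)=h_{\mathfrak b}(s^{(q)})$$
*whenever $\mathfrak{bp}\mid\mathfrak a$ and $s$ is a geometric point over $\mathfrak p$. Then there is a unique section $h$ of $H$ with $hw_{\mathfrak b}=h_{\mathfrak b}$ for all $\mathfrak b$.*

*Proof.* Put $T=W_{\mathfrak a}S$, $T'=\coprod_{\mathfrak b}S$ and $h'=\coprod h_{\mathfrak b}:T'\to H$. Suppose that two geometric points satisfy $w_{\mathfrak b}(s)=w_{\mathfrak b'}(s')$. In characteristic zero, (W1) gives $(\mathfrak b,s)=(\mathfrak b',s')$. Over $\mathfrak p$, (W2) gives $\mathfrak b=\mathfrak b_0\mathfrak p^i$, $\mathfrak b'=\mathfrak b_0\mathfrak p^j$ and $s^{(q^i)}=s'^{(q^j)}$. In both cases $h_{\mathfrak b}(s)=h_{\mathfrak b'}(s')$.

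It follows that the preimage of the set $V=h'(T')$ in $H\times_TT'$ is the graph of $h'$. This graph is open because $H$ is étale. The projection $H\times_TT'\to H$ is closed and surjective, so $V$ is open. Now $V\to T$ is étale and bijective on geometric points, hence an isomorphism. Its inverse is $h$. Uniqueness holds because sections of an étale morphism that agree at all geometric points are equal. ∎

The next lemma is due to Gurney for ind-affine bases [G1, §3.5].

**Lemma 2.3.** *A homomorphism $f:X\to Y$ between Λ-objects over $T$ which commutes with all $\psi_{\mathfrak a}$ is a Λ-morphism.*

*Proof.* The maps $f\nu_X$ and $\nu_YW(f)$ from $WX$ to $Y$ lie over the same map to $T$. Let $d$ be their difference. As $W_{\mathfrak a}$ preserves colimits, it suffices to show that $d$ vanishes on $W_{\mathfrak a}X_0$, where $X_0=X\times_TT_0$ and $T_0$ is affine.

View $d$ as a map $W_{\mathfrak a}X_0\to Y\times_TW_{\mathfrak a}T_0$. It vanishes on the ghost components, so its image lies set-theoretically in the zero section. By quasi-compactness it factors through an infinitesimal neighbourhood $Z$ of that section, and $Z$ is affine.

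By (W3), the adjoint of $W_{\mathfrak a}X_0\to Z$ maps $X_0$ to an affine scheme. It therefore factors through $\operatorname{Spec}\Gamma(X_0,\mathcal O)=T_0$. So $d$ factors through $W_{\mathfrak a}T_0$. Since the zero sections are Λ-morphisms, $d\circ W_{\mathfrak a}(0)=0$. Hence $d=0$. ∎

## 3. CM abelian schemes

**Lemma 3.1.** *The ideals $I_{\mathfrak a}$ are invertible, $I_{\mathfrak{ab}}=I_{\mathfrak a}I_{\mathfrak b}$, and $I_{\mathfrak a}\bar I_{\mathfrak a}=N\mathfrak a\cdot R$.*

*Proof.* The ideal $I_{\mathfrak a}$ contains a power of $N\mathfrak a$, which is prime to $c$. So we may work over $R[1/c]$, a product of Dedekind domains. There Fitting ideals of finite modules are invertible and multiplicative in exact sequences. Since $\mathfrak aL/\mathfrak{ab}L\cong L/\mathfrak bL$, the first two claims follow.

For the third, replace $\mathfrak a$ by a principal power $(a)$. Then $I_{\mathfrak a}$ and $\bar I_{\mathfrak a}$ are generated by the $E$-linear determinants of $a$ on $\epsilon_\Phi(E\otimes K)$ and $(1-\epsilon_\Phi)(E\otimes K)$. Their product is $N_{K/\mathbb Q}(a)$. ∎

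For $A\in\mathcal M(S)$, Serre's tensor product $A\otimes_RI_{\mathfrak a}^{-1}$ is a direct summand of a power of $A$, so it lies in $\mathcal M(S)$. The map
$$i_{\mathfrak a}:A\to A\otimes_RI_{\mathfrak a}^{-1},\qquad x\mapsto x\otimes1,$$
is an isogeny with kernel $A[I_{\mathfrak a}]$. By Lemma 3.1, every $\varphi_{\mathfrak a}$ on a normalized Λ-object $X$ is an isogeny with kernel $X[I_{\mathfrak a}]$.

Write $H=H_1^{\mathrm{dR}}(A/S)$. It sits in an exact sequence
$$0\to\mathrm{Fil}\to H\to\operatorname{Lie}A\to0,\qquad \mathrm{Fil}=(\operatorname{Lie}A^\vee)^*.$$
We let $x\in R$ act on $A^\vee$ by $\bar x^\vee$. The following rigidity statement is essentially Howard's when $H$ has rank one over $O_E\otimes\mathcal O_S$ [H, §§2–3].

**Lemma 3.2.** *Let $S$ be a scheme and $A,A'\in\mathcal M(S)$.*

(a) *One has $\mathrm{Fil}=JH$ and $A^\vee\in\mathcal M(S)$.*

(b) *For a surjection $B'\to B$ of Artin local $O$-algebras with finite residue field, $\mathcal M(B')\to\mathcal M(B)$ is an equivalence.*

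(c) *The functor $\underline{\operatorname{Hom}}_R(A,A')$ is an étale $S$-scheme.*

*Proof.* By noetherian approximation we may take $S$ affine and of finite type over $O$.

(a) Let $k$ be the residue field at a closed point, and let $\mathbb W$ be its classical Witt ring. The crystalline homology of $A_k$ is a torsion-free module over $R\otimes\mathbb W=O_E\otimes\mathbb W$, which is a product of discrete valuation rings. Endomorphisms have rational traces on it, so its rank is constant on each $O_{E_i}\otimes\mathbb W$. It is therefore isomorphic to $\bigoplus_i(O_{E_i}\otimes\mathbb W)^{n_i}$.

By Nakayama's lemma and a comparison of ranks,
$$H\cong\bigoplus_i(O_{E_i}\otimes\mathcal O_S)^{n_i}\tag{2}$$
near that point. The $E_i$-component of $L$ is projective over $O$ of rank $[E_i:\mathbb Q]/2$. So $H/JH$ is locally free of rank $\dim A$, and its surjection onto $\operatorname{Lie}A$ is an isomorphism. Finally, the conjugate ideal $\bar J$ satisfies $J\bar J=0$, so it kills $\mathrm{Fil}$. This says that $A^\vee\in\mathcal M(S)$.

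(b) We may assume that the kernel has square zero. By Serre–Tate and Grothendieck–Messing theory [Me], an abelian scheme over $B$ functorially determines a free $B'$-module $H'$ lifting $H$. Abelian schemes over $B'$ are then equivalent to abelian schemes over $B$ together with a direct summand of $H'$ lifting $\mathrm{Fil}$.

For an object of $\mathcal M(B)$, the module $H'$ again has the form (2). Hence $JH'$ is an $R$-stable summand lifting $\mathrm{Fil}$, and it defines a lift in $\mathcal M(B')$. By (a), every lift in $\mathcal M(B')$ has this filtration. Every $R$-linear map preserves it, so homomorphisms lift uniquely.

(c) The Hom functor of two abelian schemes is a separated unramified scheme, locally of finite presentation. The $R$-linear maps form a closed subscheme. By (b) this subscheme is étale at its closed points. It is Jacobson, so it is étale everywhere. ∎

For $N\ge3$, let $U_N$ be the functor on $O[1/N]$-schemes classifying triples $(A,\lambda,\theta)$. Here $A\in\mathcal M$, $\lambda$ is a compatible polarization, and $\theta$ is a $\mathbb Z/N$-basis of $A[N]$.

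**Lemma 3.3.**

(a) *The functor $U_N$ is a separated étale $O$-scheme. Both $U_N$ and its universal abelian scheme $A_N$ satisfy the hypotheses on $X$ in Lemma 2.1.*

(b) *An object of $\mathcal M$ with a polarization has a compatible polarization.*

(c) *Every object of $\mathcal M$ over a scheme is étale locally a pullback of $A_3$ or $A_4$.*

*Proof.* (a) Polarized abelian schemes with level $N$ structure have a fine moduli scheme, which is separated and locally of finite type [Mu, Chapter 7]. Over it, $U_N$ is closed in a finite product of endomorphism schemes. Apply Lemma 3.2(b) to $A$ and to the morphism $\lambda:A\to A^\vee$. This shows that $U_N$ is étale at closed points, hence everywhere.

By Zariski's main theorem, quasi-compact opens of $U_N$ are quasi-affine. The scheme $A_N$ is projective over them. So finite sets of points of either scheme lie in affine opens.

(b) Let $\lambda_0$ be a polarization. Choose $a_1=1,a_2,\ldots\in R$ forming an orthogonal $\mathbb Q$-basis of $E$ for the positive definite form $\operatorname{Tr}(a\bar b)$. Put $t_j=\operatorname{Tr}(a_j\bar a_j)^{-1}$. The adjoint of multiplication by $x$ is multiplication by $\bar x$, so
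$$\sum t_j\,a_j\otimes xa_j=\sum t_j\,\bar xa_j\otimes a_j.$$
A positive integer multiple of $\sum t_j\,a_j^\vee\lambda_0a_j$ is therefore a compatible polarization.

(c) By (b), a geometric fibre has a compatible polarization. By Lemma 3.2(a,c), it extends to an $R$-linear map $A\to A^\vee$ on an étale neighbourhood. Being a polarization is an open condition. Level $N$ structures exist étale locally wherever $N$ is invertible. ∎

The next lemma is an integral form of the Shimura–Taniyama formula.

**Lemma 3.4.** *Let $S$ be an $O/\mathfrak p$-scheme, $q=N\mathfrak p=p^f$, and $A\in\mathcal M(S)$. The relative Frobenius $\mathrm{Fr}:A\to A^{(q)}$ has kernel $A[I_{\mathfrak p}]$.*

*Proof.* The scheme $U_N\otimes O/\mathfrak p$ is a disjoint union of spectra of finite fields. By Lemma 3.3(c), we may therefore take $S=\operatorname{Spec}k$, where $k$ is an algebraic closure of $O/\mathfrak p$. Let $\iota:O\to k$ be the structure map, $\mathbb W$ the classical Witt ring of $k$, and $\sigma$ its Frobenius.

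Let $D$ be the covariant Dieudonné module of $A$. It has an injective $\sigma^{-1}$-linear operator $V$ with $D/VD=\operatorname{Lie}A$. The isogenies $\mathrm{Fr}$ and $i_{\mathfrak p}$ have $p$-power degree and correspond to the overlattices $V^{-f}D$ and $I_{\mathfrak p}^{-1}D$. As $V$ commutes with $R$, it suffices to prove $V^fD=I_{\mathfrak p}D$.

Let $\mathfrak c$ be the kernel of the surjection $R\otimes\mathbb W\to L\otimes_{O,\iota}k$. Then $\mathfrak cD\subset VD$. As in Lemma 3.2, $D\cong\bigoplus(O_{E_i}\otimes\mathbb W)^{n_i}$, so both submodules have colength $\dim A$. Thus $VD=\mathfrak cD$, and
$$V^fD=\mathfrak c\,\sigma^{-1}(\mathfrak c)\cdots\sigma^{-(f-1)}(\mathfrak c)\,D.$$
The maps $\sigma^{-j}\iota$, for $0\le j<f$, give all the embeddings of $O/\mathfrak p$ in $k$. So this product of ideals is the Fitting ideal of the $R\otimes\mathbb W$-module
$$\bigoplus_{j=0}^{f-1}L\otimes_{O,\sigma^{-j}\iota}k=(L/\mathfrak pL)\otimes_{\mathbb F_p}k=(L/\mathfrak pL)\otimes_R(R\otimes\mathbb W).$$
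Fitting ideals commute with base change, so the product is $I_{\mathfrak p}(R\otimes\mathbb W)$. ∎

Let $\mathcal P_{g,d}$ be the stack of objects of $\mathcal M$ of dimension $g$ with a compatible polarization of degree $d$.

**Lemma 3.5.** *The diagonal of $\mathcal P_{g,d}$ is finite étale. There is a finite locally free surjection $Y\to\mathcal P_{g,d}$ of bounded rank, where $Y$ is a finite disjoint union of schemes $\operatorname{Spec}O_{K'}[1/c]$ with $K'/K$ finite.*

*Proof.* We use the standard fact that endomorphisms $x$ of a polarized abelian scheme with bounded Rosati norm $\operatorname{tr}(xx^\dagger)$ are parametrized by a finite scheme over the base. Isomorphism schemes of polarized abelian schemes are likewise finite. See [La, §1.3.3].

The diagonal is therefore finite, and it is étale by Lemma 3.2. For $x\in R$, the number $\operatorname{tr}(xx^\dagger)=\sum n_i\operatorname{Tr}_{E_i/\mathbb Q}(x\bar x)$ is bounded in terms of $x$ and $g$. So the part $U$ of $U_3\sqcup U_4$ with invariants $(g,d)$ is of finite type. It is an étale cover of $\mathcal P_{g,d}$.

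The abelian variety at a generic point of $U$ is geometrically isogenous to a product of CM abelian varieties. By [ST, Theorem 6], it acquires good reduction everywhere over some number field $K'$. The action and the polarization extend to the Néron model. The condition on the Lie algebra extends by flatness.

Let $Y$ be the disjoint union of the resulting schemes $\operatorname{Spec}O_{K'}[1/c]$. Since $Y$ is finite flat over $O$ and the diagonal is finite étale, $Y\to\mathcal P_{g,d}$ is finite locally free. Its rank is positive at each of the finitely many generic points of $U$. It is therefore everywhere positive and bounded. ∎

## 4. Proof of Theorem A

**Step 1: descent.** Normalized Λ-objects descend along Λ-morphisms that are epimorphisms of sheaves. Indeed, by (W3), the quotient by a descent datum is a Λ-sheaf with the required group structure and $R$-action. Over an affine scheme it is étale locally an abelian scheme. It is then an abelian scheme, by Raynaud's theorem that an abelian algebraic space over a scheme is a scheme [FC, Theorem I.1.9]. Normalization is a local condition.

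By (W3), $S\mapsto\mathcal N(WS)$ is thus a stack for the étale topology on schemes, as is $\mathcal M$. Both carry filtered colimits to limits, because filtered colimits of sheaves commute with fibre products. For assertion (1), it now suffices to prove full faithfulness for affine $S$, and essential surjectivity étale locally.

**Step 2: full faithfulness.** Let $S$ be affine and $X,Y\in\mathcal N(WS)$. Write $X_{\mathfrak b}=w_{\mathfrak b}^*X$, and similarly for $Y$. Let $f:X_{(1)}\to Y_{(1)}$ be $R$-linear.

The isogeny $\varphi_{\mathfrak b}:X_{(1)}\to X_{\mathfrak b}$ has kernel $X_{(1)}[I_{\mathfrak b}]$, and similarly for $Y$. So there is a unique $R$-linear $f_{\mathfrak b}:X_{\mathfrak b}\to Y_{\mathfrak b}$ with $f_{\mathfrak b}\varphi_{\mathfrak b}=\varphi_{\mathfrak b}f$. Cancelling the epimorphism $\varphi_{\mathfrak b}$ gives
$$f_{\mathfrak{bp}}\,\varphi_{\mathfrak p}=\varphi_{\mathfrak p}\,f_{\mathfrak b}.\tag{3}$$
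Any Λ-homomorphism extending $f$ must have ghost components $f_{\mathfrak b}$.

Let $s$ be a geometric point of $S$ over $\mathfrak p$. Then $X_{\mathfrak{bp},s}=X_{\mathfrak b,s}^{(q)}$, and $\varphi_{\mathfrak p}$ is the relative Frobenius at $s$. Frobenius is functorial and an epimorphism, so (3) gives
$$f_{\mathfrak{bp},s}=f_{\mathfrak b,s}^{(q)}=f_{\mathfrak b,s^{(q)}}.$$
Apply Lemma 2.2 to the étale scheme $\underline{\operatorname{Hom}}_R(X,Y)$ over each $W_{\mathfrak a}S$. We obtain a unique homomorphism $\tilde f:X\to Y$ over $WS$ with ghost components $f_{\mathfrak b}$.

By (3), the homomorphisms $\varphi_{\mathfrak p}\tilde f$ and $(\psi_{\mathfrak p}^*\tilde f)\varphi_{\mathfrak p}$ agree on all ghost components. By the uniqueness in Lemma 2.2, they are equal. Lemma 2.3 shows that $\tilde f$ is a Λ-morphism.

**Step 3: local existence.** Let $\lambda$ be a compatible polarization of $A$. By Lemma 3.1, multiplication by $N\mathfrak a$ is an isomorphism $I_{\mathfrak a}^{-1}\to\bar I_{\mathfrak a}$. Tensoring it with $\lambda$ gives an $R$-linear map
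$$\lambda_{\mathfrak a}:A\otimes I_{\mathfrak a}^{-1}\longrightarrow A^\vee\otimes\bar I_{\mathfrak a}=(A\otimes I_{\mathfrak a}^{-1})^\vee.$$
It is characterized by
$$i_{\mathfrak a}^\vee\lambda_{\mathfrak a}i_{\mathfrak a}=N\mathfrak a\cdot\lambda.\tag{4}$$
Symmetry and ampleness can be tested after pullback by an isogeny, so $\lambda_{\mathfrak a}$ is a compatible polarization. Its kernel is $(\ker\lambda)\otimes I_{\mathfrak a}^{-1}$, so it has the same degree as $\lambda$.

Fix $N\ge3$. For each prime $\mathfrak p$, choose a generator $t_{\mathfrak p}$ of the free rank one $R/N$-module $I_{\mathfrak p}^{-1}/NI_{\mathfrak p}^{-1}$, taking $t_{\mathfrak p}=1$ when $\mathfrak p\nmid N$. Define $t_{\mathfrak a}$ multiplicatively. The scheme $A_N$ classifies quadruples $(A,\lambda,\theta,x)$ with $x$ a section of $A$. Put
$$\psi_{\mathfrak a}(A,\lambda,\theta,x)=(A\otimes I_{\mathfrak a}^{-1},\ \lambda_{\mathfrak a},\ \theta\otimes t_{\mathfrak a},\ x\otimes1).$$
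The same formula without $x$ defines $\psi_{\mathfrak a}$ on $U_N$. The multiplication isomorphism $I_{\mathfrak a}^{-1}\otimes I_{\mathfrak b}^{-1}\cong I_{\mathfrak{ab}}^{-1}$ respects all the data, so $\psi_{\mathfrak a}\psi_{\mathfrak b}=\psi_{\mathfrak{ab}}$.

We claim that $\psi_{\mathfrak p}$ lifts Frobenius. If $\mathfrak p\mid N$, the fibre over $\mathfrak p$ is empty. Otherwise, over that fibre, Lemma 3.4 gives an isomorphism $A\otimes I_{\mathfrak p}^{-1}\cong A^{(q)}$ carrying $i_{\mathfrak p}$ to $\mathrm{Fr}$. It carries $\theta\otimes1$ to $\theta^{(q)}$ and $x\otimes1$ to $x^{(q)}$. It carries $\lambda_{\mathfrak p}$ to $\lambda^{(q)}$, by (4) and the identity $\mathrm{Fr}^\vee\lambda^{(q)}\mathrm{Fr}=q\lambda$. This proves the claim.

By Lemma 2.1, $U_N$ is a Λ-scheme and $A_N$ is a Λ-object over it. It is normalized, because $\varphi_{\mathfrak p}=i_{\mathfrak p}$. Any map $h:S\to U_N$ extends uniquely to a Λ-morphism $WS\to U_N$. The pullback of $A_N$ along this extension is an object of $\mathcal N(WS)$ lifting $h^*A_N$. Together with Lemma 3.3(c), this proves assertion (1).

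**Step 4: the Λ-structures on the stacks.** Choose a quasi-inverse $A\mapsto\tilde A$, with its isomorphism $\alpha_A:u_S^*\tilde A\cong A$. Use $\alpha$ as an identification.

For $h:S'\to S$, assertion (1) gives a unique Λ-isomorphism $(Wh)^*\tilde A\cong\widetilde{h^*A}$ restricting to the identity. By uniqueness, these isomorphisms are compatible with composition.

The objects $\mu_S^*\tilde A$ and $\tilde{\tilde A}$ of $\mathcal N(WWS)$ both restrict to $\tilde A$ along $u_{WS}$. Apply assertion (1) to the ind-scheme $WS$, and let $\beta_A$ be the unique Λ-isomorphism between them restricting to the identity. It is natural and compatible with base change, again by uniqueness.

The first coaction identity holds by definition. The other two are equalities of morphisms in $\mathcal N(WS)$ and $\mathcal N(WWWS)$. They can be checked after restriction along $u_S$ and $u_{WWS}$ respectively. For the second, use $Wu_S\circ u_S=u_{WS}\circ u_S$; both sides restrict to the identity. For the third, use
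$$\mu_{WS}\circ u_{WWS}=\mathrm{id},\qquad W\mu_S\circ u_{WWS}=u_{WS}\circ\mu_S;$$
both sides restrict to $\beta_A$. So $\mathcal M$ has a Λ-structure.

Since $WS$ is free on $S$, a section $x\in A(S)$ extends uniquely to a Λ-section $\tilde x:WS\to\tilde A$. Send $(A,x)$ to $(\tilde A,\tilde x)$. The isomorphism $\beta_A$ carries $\mu_S^*\tilde x$ to $\tilde{\tilde x}$, because both are Λ-sections extending $\tilde x$. The same uniqueness gives compatibility with base change. This proves assertion (2).

**Step 5: uniqueness.** Let $X$ be any Λ-object over $WS$, with $S$ a scheme. Consider the locus in $W_{\mathfrak a}S$ where $\varphi_{\mathfrak p}$ kills $X[I_{\mathfrak p}]$. It is closed, because $X[I_{\mathfrak p}]$ is finite locally free. It is open, because
$$\underline{\operatorname{Hom}}_R(X\otimes I_{\mathfrak p}^{-1},\psi_{\mathfrak p}^*X)\longrightarrow\underline{\operatorname{Hom}}_R(X,\psi_{\mathfrak p}^*X)$$
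is a monomorphism of étale schemes.

Dimensions and degrees are locally constant. So the locus where $\varphi_{\mathfrak p}$ is an isogeny with kernel exactly $X[I_{\mathfrak p}]$ is also open and closed. By Lemma 3.4, it contains the fibre over $\mathfrak p$. Under the hypothesis of assertion (3), each ghost component is connected and meets that fibre. The locus is then everything, which proves (3).

Now take a rule as in assertion (4). By the preceding paragraph, normalization can be checked at geometric points. By compatibility with base change, it suffices to treat $A$ over an algebraically closed field. By Lemmas 3.3(b) and 3.5, such an $A$ is pulled back from some $\operatorname{Spec}O_{K'}[1/c]$, where assertion (3) applies. So the rule produces normalized lifts, and (4) follows from (1). ∎

## 5. Proof of Theorem B

The transition maps between big Witt rings need not have nil kernels, so Grothendieck's existence theorem does not apply. We use instead a relative version of Forster's argument bounding numbers of generators [Fo].

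**Lemma 5.1.** *Let $B_1\leftarrow B_2\leftarrow\cdots$ be surjections of noetherian rings of dimension at most $\delta$, and let $B=\varprojlim B_n$. Let $P_n$ be finite projective $B_n$-modules of rank at most $r$, with identifications $P_{n+1}\otimes B_n=P_n$. Then $P=\varprojlim P_n$ is finite projective over $B$, and $P\otimes_BB_n=P_n$.*

*Proof.* Put $m=r+\delta$ and $B_0=P_0=0$. We first show that any $m$ generators of $P_n$ lift to generators of $P_{n+1}$.

Let $I=\ker(B_{n+1}\to B_n)$ and $\Omega=\operatorname{Spec}B_{n+1}\setminus V(I)$. We choose lifts $s_1,\dots,s_m$ successively. Write $Q_j=P_{n+1}/(s_1,\dots,s_j)$, and let $Q_j(x)$ be its fibre at $x$. We require that
$$\dim Q_j(x)+\dim\overline{\{x\}}\le m-j\qquad\text{for all }x\in\Omega\text{ with }Q_j(x)\ne0.\tag{5}$$
This holds for $j=0$.

Assume (5) for some $j<m$. A point where equality holds, with $\dim Q_j(x)=t$, is a generic point of the closed set $\{y\in\Omega:\dim Q_j(y)\ge t\}$. So there are finitely many such points. List their primes as $\mathfrak q_1,\dots,\mathfrak q_k$, with $\mathfrak q_i\not\subset\mathfrak q_l$ for $i<l$.

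Start with any lift $s$ of the next generator. Suppose that $s$ is nonzero in the fibres of $Q_j$ at $\mathfrak q_1,\dots,\mathfrak q_{l-1}$, but zero at $\mathfrak q_l$. Replace it by $s+as'$, where $s'$ is nonzero in the fibre at $\mathfrak q_l$ and
$$a\in I\mathfrak q_1\cdots\mathfrak q_{l-1}\setminus\mathfrak q_l.$$
After at most $k$ such changes we have a lift $s_{j+1}$ that is nonzero in all $k$ fibres. Then (5) holds for $j+1$.

For $j=m$, condition (5) says that $Q_m$ vanishes on $\Omega$. Its fibres on $V(I)$ vanish by hypothesis. So $Q_m=0$.

We thus obtain compatible surjections $B_n^m\to P_n$. Their kernels $Z_n$ surject onto one another. Since $P_{n+1}$ is projective, $\operatorname{Hom}(P_{n+1},Z_{n+1})\to\operatorname{Hom}(P_n,Z_n)$ is surjective. So splittings can be chosen compatibly. They define an idempotent $m\times m$ matrix over $B$ with image $P$, and the lemma follows. ∎

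*Proof of Theorem B.* A projective abelian scheme has a polarization, hence a compatible one by Lemma 3.3(b). Fix a compatible polarization $\lambda$.

The isogeny $\varphi_{\mathfrak b}$ identifies $w_{\mathfrak b}^*\tilde A$ with $A\otimes I_{\mathfrak b}^{-1}$. By Lemma 2.2, there is at most one compatible polarization $\tilde\lambda$ of $\tilde A$ with ghost components $\lambda_{\mathfrak b}$. Step 3 constructs one étale locally on $\operatorname{Spec}C$. So it exists globally, and it is compatible with base change.

Isomorphism schemes of polarized objects are affine over the base. Their points over $W(C)$ are therefore the compatible systems of points over the rings $W_{\mathfrak a}(C)$. This proves uniqueness.

For existence, descend $(A,\lambda)$ to a finitely generated subalgebra and treat its connected components separately. We may then assume that $C$ is finitely generated and that $(A,\lambda)$ lies in $\mathcal P=\mathcal P_{g,d}$. Choose a cofinal chain of ideals $\mathfrak a_n$, and put $B_n=W_{\mathfrak a_n}(C)$ and $B=W(C)$.

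Since $\deg\lambda_{\mathfrak b}=\deg\lambda$, the pair $(\tilde A,\tilde\lambda)$ gives compatible maps $\operatorname{Spec}B_n\to\mathcal P$. With $Y$ as in Lemma 3.5, write
$$\operatorname{Spec}P_n=\operatorname{Spec}B_n\times_{\mathcal P}Y.$$
By (W1) and Lemma 5.1, $P=\varprojlim P_n$ is a finite projective $B$-algebra with $P\otimes_BB_n=P_n$. The idempotent of $B$ on which $P$ has rank zero vanishes in every $B_n$, so it is zero. Thus $P$ is faithfully flat. Projectivity also gives $P^{\otimes k}=\varprojlim P_n^{\otimes k}$ for all $k$.

The schemes $Y$ and $Y\times_{\mathcal P}Y$ are affine. So the maps at finite level pass to the limit, giving
$$\operatorname{Spec}P\to Y,\qquad\operatorname{Spec}(P\otimes_BP)\to Y\times_{\mathcal P}Y.$$
These define an object of $\mathcal P$ over $P$ with a descent datum. The cocycle condition holds because it holds at every finite level. Faithfully flat descent is effective for polarized abelian schemes. We obtain an object of $\mathcal P(B)$ inducing the given system. ∎

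## 6. Proof of Theorem C

We use the following theorem of Faltings and Zarhin ([Fa, §3], [Z, §5.4]; see also [SZ, §3]).

> If $A$ is an abelian variety over a finitely generated field $F$ of characteristic zero, then for all but finitely many $p$ the Galois module $A[p](\bar F)$ is semisimple, and its endomorphism ring is $\operatorname{End}(A)/p$.

**(3) implies (1).** Choose $c$ such that $R=\mathbb Z+cO_E$ acts on $A_F$. The action extends over a dense open $S'\subset S[1/c]$. The ideal $J$ kills $\operatorname{Lie}A_{S'}$, since it does so generically. Apply Theorem A.

**(1) implies (2).** Restrict the map $X\to\psi_{\mathfrak p}^*X$ along $u_{S'}$. This gives a morphism $A_{S'}\to w_{\mathfrak p}^*X$ reducing modulo $\mathfrak p$ to the relative Frobenius. Subtracting its value at zero gives a homomorphism with the same reduction. For almost all $\mathfrak p$, the connected scheme $S'$ has a point over $\mathfrak p$. The homomorphism is then an isogeny, and its kernel is the required subgroup.

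**(2) implies (3).** We show that the Hodge decomposition is defined by an element of $\operatorname{End}(A_F)\otimes K$.

Put $\mathcal E=\operatorname{End}(A_F)$. For $x\in\mathcal E$, let $T(x)\in\mathbb Z$ be its trace on de Rham homology. This is also its trace on each Tate module. The form $T(xy)$ is nondegenerate on $\mathcal E\otimes\mathbb Q$, by positivity of the Rosati involution.

Shrink $S$ so that $S=S'=\operatorname{Spec}C$ is smooth over $O_K$, the ring $\mathcal E$ acts on $A$, and the discriminant of this form is a unit in $C$. There is then a unique $\epsilon\in\mathcal E\otimes C$ with
$$T(\epsilon x)=\operatorname{tr}(x\mid\operatorname{Lie}A)\qquad(x\in\mathcal E).\tag{6}$$
It is central, because $T(\epsilon xy)=T(\epsilon yx)=T(x\epsilon y)$ for all $x,y$.

Discard finitely many of the primes in (2). We may assume that each remaining $\mathfrak p$ is unramified of norm $p>2g$, that $C/\mathfrak pC\ne0$, and that the theorem above applies to $p$. Fix such a prime. Let $G\subset A$ be the given subgroup; it has order $p^g$.

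*The group $G$ is killed by $p$.* Choose a discrete valuation ring $B$ dominating the local ring at a generic point of the fibre of $S$ over $\mathfrak p$, such that $G$ is constant over the fraction field of $B$. Let $y\in G(B)$. The kernel of Frobenius is killed by $p$, so $py$ vanishes modulo $\mathfrak pB=pB$. Since $p>2$, the formal logarithm is injective on $\ker(A(B)\to A(B/pB))$, so this kernel is torsion-free. Hence $py=0$. By flatness, $p$ kills $G$.

*The reduction of $\epsilon$.* It follows that $G(\bar F)$ is a $g$-dimensional Galois submodule of $A[p](\bar F)$. It is therefore the image of an idempotent $e\in\mathcal E/p$, and $T(e)\equiv g\pmod p$. By flatness, $e$ is the identity on $G$. Modulo $\mathfrak p$ we have $\operatorname{Lie}G=\operatorname{Lie}A$, so $e$ is the identity on $\operatorname{Lie}A\otimes C/\mathfrak pC$.

At every point, the rank of the idempotent $e$ on $H/\mathfrak pH$ thus lies between $g$ and $2g$. It is also congruent to $g$ modulo $p$, so it equals $g$. Hence $e$ kills $\mathrm{Fil}/\mathfrak p\,\mathrm{Fil}$. Computing traces on the graded pieces gives
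$$T(ex)\equiv\operatorname{tr}(x\mid\operatorname{Lie}A)\pmod{\mathfrak pC}\qquad(x\in\mathcal E).$$
Comparing with (6), we obtain
$$\epsilon\equiv e\pmod{\mathfrak p(\mathcal E\otimes C)}.\tag{7}$$

*Varying the prime.* In a smooth $O_K$-algebra $C'$, an element $b$ lying in $\mathfrak pC'$ for infinitely many $\mathfrak p$ is zero. Otherwise $\operatorname{Spec}C'[1/b]$ would have a nonempty open image in $\operatorname{Spec}O_K$ missing infinitely many primes.

By (7), it follows that $\epsilon^2=\epsilon$, that $\epsilon$ kills $\mathrm{Fil}$, and that $\epsilon$ is the identity on $\operatorname{Lie}A$. Let $t\in C$ be a coordinate of $\epsilon$ in a $\mathbb Z$-basis of $\mathcal E$. By (7), it is congruent to an integer modulo $\mathfrak pC$ for infinitely many $\mathfrak p$. Taking $C'=C\otimes_{O_K}C$ gives $t\otimes1=1\otimes t$, so $t\in K$. Therefore $\epsilon\in E\otimes K$, where $E$ is the centre of $\mathcal E\otimes\mathbb Q$.

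*The CM type.* Choose a $K$-embedding $F\to\mathbb C$. The algebra $E\otimes\mathbb C$ acts faithfully on
$$H_1(A(\mathbb C),\mathbb Q)\otimes\mathbb C=\mathrm{Fil}_{\mathbb C}\oplus\overline{\mathrm{Fil}_{\mathbb C}}$$
and preserves both summands. The element $\epsilon$ acts as $0$ on the first and as $1$ on the second. So conjugation on the factor $\mathbb C$ carries $\epsilon$ to $1-\epsilon$.

Consequently $\epsilon$ is the characteristic function of a set $\Phi$ with $\operatorname{Hom}(E,\mathbb C)=\Phi\sqcup\bar\Phi$. In particular, $E$ has no real embeddings. By Albert's classification, each factor of $E$ is totally real or CM, so each is CM. Thus $(E,\Phi)$ is a CM type. Its reflex field lies in $K$, because $\epsilon_\Phi=\epsilon\in E\otimes K$. ∎

**Remark.** One cannot always take $c=1$ and $S'=S$ in Theorem C, at least for Λ-structures compatible with the group law. Let $K$ be imaginary quadratic, and let $p=\mathfrak p\bar{\mathfrak p}$ be split. Let $A/O_{K'}$, with $K'/K$ finite, be an elliptic curve with endomorphism ring $\mathbb Z+pO_K$.

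Identify its $p$-adic Tate module with $\{(a,b)\in\mathbb Z_p^2:a\equiv b\bmod p\}$. The coordinate lines are the connected parts at the primes above $\mathfrak p$ and $\bar{\mathfrak p}$. An isogeny lifting Frobenius replaces a lattice $M$ by $M+p^{-1}(M\cap\ell)$, where $\ell$ is the relevant line. The two orders of composition give $\mathbb Z_p\times p^{-1}\mathbb Z_p$ and $p^{-1}\mathbb Z_p\times\mathbb Z_p$. So the Frobenius lifts cannot commute. The same example shows that the hypothesis $R[1/c]=O_E[1/c]$ cannot be dropped from Theorem A.
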